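\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\restr}{\mathbin{\llcorner}}

\title[Slicing along a curve of directions]{A rectifiability criterion for measures\\ by slicing along a curve of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A75, 49Q15, 28A78}
\keywords{One-dimensional slicing, Integralgeometric measures, Restricted projections, Compensated compactness}

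\begin{document}

\begin{abstract}
We prove that a finite Borel measure in $\R^n$ is $(n-1)$-rectifiable if, for a set of positive length of directions on a nondegenerate curve, its projections are absolutely continuous and its one-dimensional slices are atomic. No density or $\sigma$-finiteness assumption is made. The family of projections may be nonlinear and is not transversal. As applications, we solve Federer's problem on integralgeometric measures for such families, we slice jump sets along a curve of directions, and we determine the analytic manifolds of directions for which the criterion holds.
\end{abstract}

\maketitle

\section{Introduction}

A basic way to prove that a measure is rectifiable is to cut it with lines and to show that the slices are made of atoms. In the slicing theory of jump sets developed by Almi and Tasso \cite{AT}, the atoms are the jumps of the one-dimensional restrictions of a function, and they are collected in an integralgeometric measure. The main idea there is an exchange of the order of integration. If the measure is finite for an exponent larger than one, then a typical point is an atom of the slices in a set of directions of \emph{positive measure}, and one can study the pencil of slices through that point. The rectifiability theorem behind this approach is due to Tasso \cite{T1}, who used it to answer a question of Federer \cite[3.3.16]{Fed} and later extended it to a projection theorem for general measures \cite{T2}. The difficulty in these results, compared with the Besicovitch--Federer theorem \cite{Bes,Fed} and its nonlinear version \cite{HJJL}, is that the measure might have zero $(n-1)$-density everywhere.

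All these works require a \emph{transversal} family of projections, which in codimension one must depend on at least $n-1$ parameters. The aim of this paper is to show that one parameter is enough. The model case is that of the orthogonal projections $\pi_{\gamma(\theta)}$ onto $\gamma(\theta)^\bot$, where $\gamma\colon I\to\mathbb S^{n-1}$ is a smooth curve with
\begin{equation}\label{e:gamma}
\det\big(\gamma,\gamma',\dots,\gamma^{(n-1)}\big)\neq0 .
\end{equation}
For $n=3$ this is the restricted projection problem of F\"assler and Orponen \cite{FO}. It is now known that almost every such projection preserves Hausdorff dimension up to $n-1$, and that sets of dimension larger than $n-1$ have projections of positive measure \cite{G6,GGW,JO}. These theorems do not describe the structure of measures at the critical dimension. To our knowledge, it has been open whether the criterion of \cite{T1,T2} holds along any curve of directions when $n\geq3$.

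We work with the following class of projections. Let $n\ge3$, $m:=n-1$, let $\Omega\subseteq\R^n$ be open and let $I$ be a bounded open interval. Let $f\colon\Omega\times I\to\R$ be such that $\partial_\theta^jf$ and $\nabla_x\partial_\theta^jf$ are continuous for $0\le j\le m$, and
\begin{equation}\label{e:f}
\det\big(\nabla_xf,\nabla_x\partial_\theta f,\dots,\nabla_x\partial_\theta^{m}f\big)\neq0 .
\end{equation}
Writing $f_x:=f(x,\cdot)$, we set
\begin{equation}\label{e:P}
P_\theta x:=\big(f_x(\theta),f_x'(\theta),\dots,f_x^{(m-1)}(\theta)\big)\in\R^m
\end{equation}
and call $(P_\theta)_{\theta\in I}$ a \emph{nondegenerate family}. Its fibers are curves. The projections $\pi_{\gamma(\theta)}$ are of this form (see Section~\ref{ss:families}). Our main result is the following.

\begin{theorem}\label{t:main}
Let $(P_\theta)_{\theta\in I}$ be a nondegenerate family, let $\mu$ be a finite Borel measure on $\Omega$, and let $A\subseteq\Omega\times I$ be a Borel set. Suppose that for every $\theta\in I$
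\begin{enumerate}
\item $(P_\theta)_\sharp(\mu\restr A_\theta)\ll\LL^{n-1}$;
\item every fiber of $P_\theta$ contains at most countably many points of $A_\theta$.
\end{enumerate}
Then the restriction of $\mu$ to $\{x\in\Omega:\LL^1(A_x)>0\}$ is $(n-1)$-rectifiable.
\end{theorem}

Here $A_\theta$ and $A_x$ are the sections of $A$. Nothing is assumed on $\mu$ outside $A_\theta$, and the set of directions $A_x$ may depend on $x$ in an arbitrary way. For orthogonal projections we obtain a characterization.

\begin{corollary}\label{c:char}
Let $\gamma$ satisfy \eqref{e:gamma} and let $\mu$ be a finite Borel measure on $\R^n$. Call $\theta$ \emph{atomic} if $(\pi_{\gamma(\theta)})_\sharp\mu\ll\HH^{n-1}\restr\gamma(\theta)^\bot$ and almost all conditional measures of $\mu$ on the lines parallel to $\gamma(\theta)$ are purely atomic. The following are equivalent:
\begin{enumerate}
\item $\mu$ is $(n-1)$-rectifiable;
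\item almost every $\theta\in I$ is atomic;
\item all $\theta$ in some Borel set of positive length are atomic.
\end{enumerate}
\end{corollary}

In Section~\ref{s:appl} we deduce that Federer's question has a positive answer along $\gamma$: a Borel set with finite integralgeometric measure of exponent $q>1$ is rectifiable up to a set of integralgeometric measure zero. We also obtain the slicing of jump sets from the directions $\gamma(\theta)$ alone. Finally, we show that the criterion holds for a connected analytic manifold of directions if and only if that manifold is not contained in a hyperplane. Our results concern codimension one and, among curved fibers, families of the form \eqref{e:P}. We do not treat other cases.

Let us describe the proof. We regard a point $x$ as the curve $\theta\mapsto(\theta,P_\theta x)$ of all fibers through $x$. These curves are horizontal in a Carnot group, with tangent vector $D+f_x^{(m)}X$. Atomicity means that essentially one curve passes through each point of the group, so that there is a well defined \emph{slope} $T$. Absolute continuity means that the curves fill suitable small boxes uniformly. As in \cite{AT}, we exchange the order of integration, so that this holds at a typical $x$ for most $\theta$. We then show that $W=(T-i)^{-1}$ almost solves
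\[
(D+iX)W=0,\qquad (D+iX)(W^2)+XW=0 ,
\]
and that approximate solutions of this system are close in measure to constants (Theorem~\ref{t:rigid}). Hence in a good box almost all the mass sits at one height along the fibers. Following this majority through a chain of boxes of changing shape, we produce the missing lower density bound (Proposition~\ref{p:heavy}). A second iteration gives a Lipschitz graph.

Several ingredients adapt known ideas. The control of the gaps in a set of good directions by their endpoints goes back to Besicovitch \cite{Bes}, and the anisotropic boxes are those of restricted projection theory. The use of weak $L^1$ estimates for small measure errors comes from \cite{All,DR} and, in Carnot groups, from \cite{DMMPR}. Lemma~\ref{l:weak} is a compensated compactness statement in the spirit of \cite{Tar}, and the regularized stopping radius in Section~\ref{s:rigid} is in the style of \cite{DS}.

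\subsection*{Plan of the paper}
Section~\ref{s:prel} contains notation and the facts we use about the jet group. Section~\ref{s:rigid} is devoted to the rigidity theorem. Theorem~\ref{t:main} and Corollary~\ref{c:char} are proved in Section~\ref{s:proof}, and the applications in Section~\ref{s:appl}. The proof of Lemma~\ref{l:weak} is given in Appendix~\ref{s:app}.

\section{Preliminaries and notation}\label{s:prel}

\subsection{Basic notation}
A measure is $m$-rectifiable if it is absolutely continuous with respect to $\HH^m$ and is concentrated on countably many Lipschitz images of subsets of $\R^m$. We write $|E|$ for the Lebesgue measure of $E$. On $\R^m$ we use the maximum norm and coordinates $p_0,\dots,p_{m-1}$, and we set
\[
C_r:=(-r,r)^m,\qquad Q_r:=(-r,r)\times C_r .
\]
Unless stated otherwise, constants $c,C>0$ depend only on $n$ and on fixed domains and cutoff functions. Weak$^*$ convergence in $L^\infty$ is denoted by $\rightharpoonup$.

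We use two facts from descriptive set theory \cite[15.1 and 18.10]{Kec}. An injective Borel map has a Borel image and a Borel inverse. The domain of a countable-to-one Borel map is a countable union of Borel sets on which the map is injective.

\subsection{Nondegenerate families}\label{ss:families}
By \eqref{e:f} and continuity, each point of $\Omega\times I$ has a neighborhood $K\times I'$, with $K$ a closed ball and $I'$ a compact interval, on which
\begin{gather}
|x-y|\le C_f\big(|P_\theta x-P_\theta y|+|(f_x-f_y)^{(m)}(\theta)|\big),\label{e:bilip}\\
|(f_x-f_y)^{(m)}(\theta)-(f_x-f_y)^{(m)}(\theta')|\le\omega(|\theta-\theta'|)\,|x-y|,\label{e:mod}
\end{gather}
where $C_f$ is a constant and $\omega$ is a modulus of continuity.

Let $\gamma$ satisfy \eqref{e:gamma} and let $\beta$ be the vector product of $\gamma,\dots,\gamma^{(m-1)}$. Differentiating the orthogonality relations gives $\beta^{(j)}\cdot\gamma^{(l)}=0$ for $j+l<m$, and $\beta^{(j)}\cdot\gamma^{(l)}=(-1)^j\beta\cdot\gamma^{(m)}\ne0$ for $j+l=m$. Hence $f(x,\theta):=x\cdot\beta(\theta)$ satisfies \eqref{e:f}, and $P_\theta$ is $\pi_{\gamma(\theta)}$ followed by a linear isomorphism.

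\begin{remark}
For $n=3$, Theorem~\ref{t:main} also covers $C^2$ curves, as in \cite{FO}. Indeed, if $\gamma$ has unit speed, the Frenet equations show that $\gamma\times\gamma'$ is of class $C^2$ in its own arc length and satisfies \eqref{e:gamma}.
\end{remark}

\subsection{The jet group}
Let $N$ be the shift $Np:=(p_1,\dots,p_{m-1},0)$. The space $\mathbb G:=\R\times\R^m$, with the product and dilations
\[
(s,p)(s',p'):=(s+s',e^{s'N}p+p'),\qquad (s,p)\mapsto\big(\lambda s,(\lambda^{m-j}p_j)_j\big),
\]
is a stratified group generated by the left invariant vector fields
\[
D:=\partial_s+Np\cdot\nabla_p,\qquad X:=\partial_{p_{m-1}} .
\]
Its Haar measure is $\LL^{m+1}$ and its homogeneous dimension is $\mathsf q=1+m(m+1)/2\geq4$. We write $\nabla_H:=(D,X)$ and $L:=D+iX$. The Carnot--Carath\'eodory distance is $d$, its balls are $B(z,r)$, and $\lambda B(z,r):=B(z,\lambda r)$. Since $\LL^{m+1}$ is doubling for $d$, the Vitali covering lemma and the Lebesgue differentiation theorem for Radon measures hold for these balls \cite[2.8--2.9]{Fed}.

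A \emph{kernel of type one} is a function which is smooth away from the origin and homogeneous of degree $1-\mathsf q$. Such a kernel is locally integrable. We need two classical results; see \cite[Sections 1 and 2]{Fol} and, for the weak type bound, \cite[Chapter I, \S5]{St}.
\begin{itemize}
\item[(F1)] There is $\Gamma$, smooth away from the origin and homogeneous of degree $2-\mathsf q$, such that $u=(D^2+X^2)(u*\Gamma)=((D^2+X^2)u)*\Gamma$ for every compactly supported distribution $u$. For $Z\in\{D,X\}$, both $Z(u*\Gamma)$ and $(Zu)*\Gamma$ are convolutions of $u$ with kernels of type one.
\item[(F2)] If $k$ is of type one and $Z\in\{D,X\}$, then $u\mapsto(Zu)*k$ is bounded on $L^r$ for $1<r<\infty$ and is of weak type $(1,1)$.
\end{itemize}

\section{A rigidity theorem in the jet group}\label{s:rigid}

For a distribution $\Xi$ on a bounded open set $O\subset\mathbb G$ we put
\[
[\Xi]_O:=\sup\{|\langle\Xi,H\rangle|:H\in C_c^\infty(O),\ \|\nabla_HH\|_\infty\le1\}.
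\]
By the Hahn--Banach theorem there are complex measures $\nu_1,\nu_2$ with
\begin{equation}\label{e:HB}
\Xi=D\nu_1+X\nu_2,\qquad|\nu_1|(O)+|\nu_2|(O)\le C[\Xi]_O .
\end{equation}
The \emph{defect} of a bounded function $W\colon O\to\mathbb C$ is
\[
\mathcal D(W;O):=[LW]_O+[L(W^2)+XW]_O .
\]

\begin{theorem}\label{t:rigid}
For every $\kappa>0$ there is $\varepsilon>0$ with the following property. If $|W|\le1$ on $Q_2$ and $\mathcal D(W;Q_2)\le\varepsilon$, then $|\{|W-a|>\kappa\}\cap Q_1|\le\kappa$ for some $a\in\mathbb C$.
\end{theorem}

We start with two lemmas.

\begin{lemma}\label{l:CZ}
Let $k$ be of type one, $\chi\in C_c^\infty(O;\mathbb C)$, and let $O'\subset\mathbb G$ be bounded and open.
\begin{enumerate}
\item If $u_j\rightharpoonup0$ in $L^\infty(O)$, then $(\chi u_j)*k\to0$ in $L^2(O')$.
\item $\|(\chi Zv)*k\|_{L^4(O')}\le C\|v\|_\infty$ for $v\in L^\infty(O)$ and $Z\in\{D,X\}$.
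\item If $\Xi_j=Dv_j+Xv_j'$ with $v_j,v_j'$ bounded in $L^\infty(O)$, and $[\Xi_j]_O\to0$, then $(\chi\Xi_j)*k\to0$ in $L^2(O')$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the convergence is pointwise and bounded, because $k\in L^1_{loc}$. For (2) write $\chi Zv=Z(\chi v)-(Z\chi)v$ and use (F2). In (3) the sequence is bounded in $L^4(O')$ by (2), so it suffices to prove convergence in measure. By \eqref{e:HB}, $\chi\Xi_j=\nu_{j,0}+D\nu_{j,1}+X\nu_{j,2}$ with measures supported in $\operatorname{spt}\chi$ whose masses tend to zero. The first term gives a sequence tending to zero in $L^1(O')$. The other two give a sequence tending to zero in weak $L^1$, by (F2). To apply (F2) to measures one mollifies on the left, which commutes with all the operators involved.
\end{proof}

\begin{lemma}\label{l:weak}
Let $O$ be bounded, open and connected. If $|W_j|\le1$ and $\mathcal D(W_j;O)\to0$, then along a subsequence $W_j\rightharpoonup a$ and $W_j^2\rightharpoonup a^2$ for a constant $a\in\mathbb C$.
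\end{lemma}

The proof is in Appendix~\ref{s:app}. We now upgrade weak to strong convergence.

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
Let $|W_j|\le1$ and $\mathcal D(W_j;Q_2)\le\varepsilon_j$, where $0<\varepsilon_j\to0$. By Lemma~\ref{l:weak} we may assume that $W_j\rightharpoonup a$. It is enough to prove that for every $\sigma\in(0,1)$
\begin{equation}\label{e:goal}
\limsup_j|\{|W_j-a|>2\sigma\}\cap Q_1|\le C\sigma^2 ,
\end{equation}
with $C$ independent of $\sigma$, since then $W_j\to a$ in measure on $Q_1$. We fix $\sigma$, take $j$ large, and write $W=W_j$.

\smallskip\noindent\underline{\emph{Step 1: a stopping radius.}}
Represent $LW$ and $L(W^2)+XW$ as in \eqref{e:HB}, and let $\nu$ be the sum of the variations of the four measures. Thus $\nu(Q_2)\le C\varepsilon_j$. Let $a_B$ be the mean of $W$ on a ball $B\subseteq Q_2$, and call $B$ \emph{quiet} if $\nu(B)\le\sqrt{\varepsilon_j}|B|$. After a left translation and a dilation, the restriction of $W$ to a quiet ball has defect at most $C\sqrt{\varepsilon_j}$ on $B(0,1)$. Hence there are $\eta_j\to0$ such that, for every quiet ball $B$ of radius $r$,
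\begin{gather}
\Big|\int(W^h-a_B^h)\psi\Big|\le\eta_j|B|\quad\text{if }h\in\{1,2\},\ \psi\in C^1_c(B),\ |\psi|+r|\nabla_H\psi|\le1,\label{e:q1}\\
|a_{B'}-a_B|\le\eta_j\quad\text{if $B'\subseteq B$ is a ball of radius at least }r/100 .\label{e:q2}
\end{gather}
Indeed, otherwise we would contradict Lemma~\ref{l:weak} on $B(0,1)$, because the rescaled functions $\psi$ and $1_{B'}$ form a precompact subset of $L^1$.

Fix $r_0>0$ with $B(z,r_0)\subseteq Q_2$ for all $z\in Q_{3/2}$. Call $B=B(z',r')$, with $z'\in Q_{3/2}$ and $r'\le r_0$, a \emph{stopping ball} if $B$ is not quiet or $|a_B-a|>\sigma$. Since $W_j\rightharpoonup a$, the supremum of the radii of the stopping balls tends to zero. Choose $r_j\in(0,1/j)$ so small that $|a_{B(z,2r_j)}-W(z)|\le\sigma$ outside a subset of $Q_1$ of measure $1/j$, and set
\[
\rho(z):=\max\Big\{r_j,\ \sup\big\{r'-\tfrac1{100}d(z,z'):B(z',r')\text{ is a stopping ball}\big\}\Big\}.
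\]
The function $\rho$ is $\frac1{100}$-Lipschitz and $\sup\rho\to0$. If $z\in Q_{3/2}$ and $\rho(z)<r\le r_0$, then $B(z,r)$ is not a stopping ball. In particular,
\begin{equation}\label{e:incl}
|\{|W-a|>2\sigma\}\cap Q_1|\le|\{\rho>r_j\}\cap Q_1|+1/j .
\end{equation}

\smallskip\noindent\underline{\emph{Step 2: smoothing at scale $\rho$.}}
Take a maximal disjoint family of balls $B(z_l,\rho_l/5)$, where $\rho_l:=\rho(z_l)$, and put $B_l:=B(z_l,\rho_l)$. The balls $\frac12B_l$ cover $\mathbb G$, the $B_l$ have bounded overlap, and intersecting ones have radii with ratio between $\frac9{10}$ and $\frac{10}9$. Let $\phi_l\in C^\infty_c(B_l)$ be a nonnegative partition of unity with $|\nabla_H^h\phi_l|\le C\rho_l^{-h}$ for $h=1,2$. If $z_l\in Q_{3/2}$, then $10B_l$ is quiet and $a_l:=a_{10B_l}$ satisfies $|a_l-a|\le\sigma$. On $Q_{4/3}$ define $\widetilde W:=\sum_la_l\phi_l$. By \eqref{e:q2}, $|a_l-a_{l'}|\le2\eta_j$ when $B_l$ meets $B_{l'}$. Thus
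\begin{equation}\label{e:tilde}
|\widetilde W-a|\le\sigma,\qquad|\widetilde W-a_l|\le2\eta_j\ \text{ on }B_l,\qquad\rho|\nabla_H\widetilde W|\le C\eta_j .
\end{equation}
Applying \eqref{e:q1} to multiples of $\phi_l\psi$, with $\psi\in C_c^\infty(Q_{4/3})$ fixed, we see that $\widetilde W\rightharpoonup a$.

Let $H\in C_c^\infty(Q_{5/4})$ with $\|\nabla_HH\|_\infty\le1$, and set $\widetilde H:=\sum_lH(z_l)\phi_l\in C_c^\infty(Q_{4/3})$. Then $|H-\widetilde H|\le C\rho$, $|\nabla_H\widetilde H|\le C$, and $|\nabla_H^2\widetilde H|\le C/\rho$. For $h\in\{1,2\}$ and $Z\in\{D,X\}$,
\[
\int\widetilde W^hZH-\int W^hZ\widetilde H=-\int Z(\widetilde W^h)(H-\widetilde H)+\sum_l\int(\widetilde W^h-W^h)\phi_lZ\widetilde H .
\]
By \eqref{e:tilde} and \eqref{e:q1}, the right-hand side is at most $C\eta_j$ in modulus. Therefore $\mathcal D(\widetilde W;Q_{5/4})\le C(\varepsilon_j+\eta_j)\to0$.

\smallskip\noindent\underline{\emph{Step 3: the smoothed function is almost constant.}}
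Let $u:=\widetilde W-a$. Since $L(\widetilde W^2)=L(u^2)+2aLu$, Step 2 gives
\[
Xu=-L(u^2)+\Xi_X,\qquad Du=iL(u^2)+\Xi_D,
\]
where $\Xi_X,\Xi_D$ satisfy the assumptions of Lemma~\ref{l:CZ}(3) on $Q_{5/4}$. Take $\chi\in C_c^\infty(Q_{5/4})$ equal to $1$ on $Q_{9/8}$. By (F1) there are kernels $k_D,k_X$ of type one with
\[
\chi u=\sum_{Z\in\{D,X\}}\big((Z\chi)u+\chi Zu\big)*k_Z .
\]
As $u\rightharpoonup0$ and $|u^2|\le\sigma^2$, the three parts of Lemma~\ref{l:CZ} yield
\begin{equation}\label{e:u}
\limsup_j\|u\|_{L^2(Q_{9/8})}\le C\sigma^2 .
\end{equation}

\smallskip\noindent\underline{\emph{Step 4: conclusion.}}
If $z\in Q_1$ and $\rho(z)>r_j$, there is a stopping ball $B'=B(z',r')$ with $r'-\frac1{100}d(z,z')\ge\frac12\rho(z)$. Then $z\in100B'$, $B'\subseteq Q_{9/8}$, and $r'\le\rho(z')\le2r'$. If $B_l$ meets $B'$, then $B'\subseteq10B_l$ and $r'\ge\rho_l/10$. So \eqref{e:q2} and \eqref{e:tilde} give $|\widetilde W-a_{B'}|\le3\eta_j$ on $B'$. It follows that either $B'$ is not quiet or $|u|\ge\sigma/2$ on $B'$. In both cases
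\[
|B'|\le\varepsilon_j^{-1/2}\nu(B')+4\sigma^{-2}\int_{B'}|u|^2 .
\]
The Vitali lemma, applied to the balls $100B'$, gives
\[
|\{\rho>r_j\}\cap Q_1|\le C\sqrt{\varepsilon_j}+C\sigma^{-2}\|u\|^2_{L^2(Q_{9/8})}.
\]
Together with \eqref{e:incl} and \eqref{e:u}, this proves \eqref{e:goal}.
\end{proof}

\section{Proofs of Theorem~\ref{t:main} and of Corollary~\ref{c:char}}\label{s:proof}

We will reduce Theorem~\ref{t:main} to the following normalized situation. Put $b:=202e^{15}$.

\begin{definition}
Let $0<\varepsilon\le1$. An \emph{$\varepsilon$-system} consists of a compact metric space $K$, a finite Borel measure $\mu$ on $K$, continuous maps $x\mapsto f_x\in C^m([-4,4])$ and $x\mapsto t_x\in[-1,1]$ which both vanish at some point $x_0\in K$, and a Borel set $A\subseteq K\times[-4,4]$. With $P_\theta$ as in \eqref{e:P}, we require:
\begin{itemize}
\item[(S1)] $|(f_x-f_y)^{(m)}(\theta)-(t_x-t_y)|\le\varepsilon(|P_\theta x-P_\theta y|+|t_x-t_y|)$ for all $x,y,\theta$;
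\item[(S2)] $P_\theta$ is injective on $A_\theta$ for every $\theta$;
\item[(S3)] $\int_{-4}^4e_\theta(C_b)\di\theta\le\varepsilon$, where
\[
e_\theta:=\big|(P_\theta)_\sharp(\mu\restr A_\theta)-\LL^m\big|+(P_\theta)_\sharp\big(\mu\restr(K\setminus A_\theta)\big).
\]
\end{itemize}
\end{definition}

\begin{proposition}\label{p:graph}
There is $\varepsilon_0=\varepsilon_0(n)>0$ such that in every $\varepsilon_0$-system there is a Borel set $F$ with $\mu(F)>0$ and $|t_x-t_y|\le40|P_0x-P_0y|$ for all $x,y\in F$.
\end{proposition}

In Sections~\ref{ss:slope} and \ref{ss:density} we fix an $\varepsilon$-system.

\subsection{The slope of the slices}\label{ss:slope}
A \emph{box} is a quadruple $(x,\vartheta,\delta,w)$ with $x\in K$, $|\vartheta|\le1$, $0<\delta\le1$ and $w>0$. Given a box, let $\Lambda$ be the diagonal matrix with entries $w\delta^{-l}$, $0\le l<m$, and let $V:=\det\Lambda$. For $y\in K$, $|s|\le2$ and $\theta=\vartheta+\delta s$ we set
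\[
p_y(s):=\Lambda^{-1}(P_\theta y-P_\theta x),\qquad\tau_y:=\delta^m(t_y-t_x)/w .
\]
Since $\delta\le1$, (S1) implies
\begin{equation}\label{e:ode}
p_y'=Np_y+(0,\dots,0,\tau_y+\zeta_y),\qquad|\zeta_y|\le\varepsilon(|p_y|+|\tau_y|),
\end{equation}
and the same holds for the differences $p_y-p_{y'}$, $\tau_y-\tau_{y'}$. By Gronwall's lemma, the function $\Delta(s):=\max\{|p_y(s)-p_{y'}(s)|,|\tau_y-\tau_{y'}|\}$ satisfies
\begin{equation}\label{e:gron}
\Delta(s)\le e^{3|s-s'|}\Delta(s').
\end{equation}
The same estimate holds on $[-4,4]$ for $\max\{|P_\theta y-P_\theta y'|,|t_y-t_{y'}|\}$. With $s_0:=1/200$, it follows from \eqref{e:ode} and \eqref{e:gron} that
\begin{equation}\label{e:stay}
|p_y(s)-p_y(0)|\le\tfrac14\quad\text{if }|s|\le s_0,\ |p_y(0)|\le1,\ |\tau_y|\le10 .
\end{equation}

The \emph{slope} of the box is the Borel function $T\colon Q_2\to\R\cup\{\infty\}$ defined by $T(s,p):=\tau_y$ if $p=p_y(s)$ for some $y\in A_{\vartheta+\delta s}$, and $T(s,p):=\infty$ otherwise. It is well defined by (S2). Given $\eta\in(0,1)$, we call $s\in[-2,2]$ a \emph{good time} if
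\[
e_\theta(P_\theta x+\Lambda C_2)\le\eta V,\qquad\theta=\vartheta+\delta s .
\]
The box is \emph{$\eta$-good} if the times which are not good have measure at most $\eta$.

\begin{lemma}\label{l:transport}
In an $\eta$-good box the function $W:=(T-i)^{-1}$, with $W=0$ where $T=\infty$, satisfies $\mathcal D(W;Q_2)\le C(\eta+\varepsilon)$.
\end{lemma}

\begin{proof}
Let $\tilde\mu:=\mu/V$ and let $G\subseteq[-2,2]$ be a compact set of good times with $|[-2,2]\setminus G|\le2\eta$. For $s\in G$ we have $\tilde\mu(\{y:p_y(s)\in C_2\})\le4^m+1$ and $|\{T(s,\cdot)=\infty\}|\le\eta$.

Let $H\in C^\infty_c(Q_2)$ with $\|\nabla_HH\|_\infty\le1$, and let $\phi(\tau)$ be either $(\tau-i)^{-1}$ or $(\tau-i)^{-2}$. Put $\Psi_y(s):=\phi(\tau_y)H(s,p_y(s))$. Since $(1+|\tau|)|\phi(\tau)|\le2$, \eqref{e:ode} gives
\begin{equation}\label{e:psi}
\big|\Psi_y'(s)-\phi(\tau_y)(DH+\tau_yXH)(s,p_y(s))\big|\le C\varepsilon\,1_{C_2}(p_y(s)).
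\end{equation}
In particular $\Psi_y$ is $C$-Lipschitz, however large $\tau_y$ is. Let $(\alpha_l,\beta_l)$ be the components of $(-2,2)\setminus G$. As $\Psi_y(\pm2)=0$,
\[
\int_G\Psi_y'\di s=-\sum_l\big(\Psi_y(\beta_l)-\Psi_y(\alpha_l)\big).
\]
The $l$-th term is bounded by $C(\beta_l-\alpha_l)$. It vanishes unless $p_y(s)\in C_2$ at an endpoint $s\in\{\alpha_l,\beta_l\}$ which belongs to $G$, and this happens for a set of $y$ of $\tilde\mu$-measure at most $C$. Hence $|\int\!\int_G\Psi_y'\di s\di\tilde\mu|\le C\eta$.

For $s\in G$, the points outside $A_{\vartheta+\delta s}$ with $p_y(s)\in C_2$ have $\tilde\mu$-measure at most $\eta$. The remaining points satisfy $\tau_y=T(s,p_y(s))$, and their image measure differs from $\LL^m$ on $C_2$ by at most $\eta$. Using \eqref{e:psi} and then adding the times outside $G$, we obtain
\[
\Big|\int_{\{T\neq\infty\}}\phi(T)(DH+TXH)\Big|\le C(\eta+\varepsilon).
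\]
For the two choices of $\phi$ the integrand equals $W\,LH+XH$ and $W^2LH+W\,XH$, respectively. Since $\int XH=0$ and $|\{T=\infty\}|\le C\eta$, the lemma follows.
\end{proof}

We now fix the constants
\[
\sigma:=\tfrac1{50},\qquad\kappa_0:=\sigma^m,\qquad\kappa_1:=2^{-m^2}64^{-m}\kappa_0,\qquad\kappa:=2^{-m-1}s_0\kappa_1 .
\]

\begin{lemma}\label{l:prop}
There is $\eta=\eta(n)\in(0,\kappa]$ such that, if $\varepsilon\le\eta$, the following hold in every $\eta$-good box.
\begin{enumerate}
\item If $\lambda\in\{1,2\}$ and $|\{|T|\le\lambda\}\cap Q_1|\ge\kappa$, then $|\{|T-c|>\kappa\}\cap Q_1|\le\kappa$ for some $c\in[-\lambda,\lambda]$.
\item If $S:=\{y:|p_y(0)|\le\frac12,\ |\tau_y|\le2\}$ has $\mu(S)\ge\kappa_1V$, then $|\{|T|\le2\}\cap Q_1|\ge2^m\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa'<\kappa$. By Lemma~\ref{l:transport} and Theorem~\ref{t:rigid}, if $\eta$ is small then $|W-a|\le\kappa'$ outside a subset of $Q_1$ of measure $\kappa'$. Under the assumption in (1) there is a point outside this subset where $c:=T\in[-\lambda,\lambda]$. Thus $|W-(c-i)^{-1}|\le2\kappa'$ outside the subset. For $\kappa'$ small this implies $|T-c|\le\kappa$, and (1) follows.

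For (2), let $|s|\le s_0$ be a good time. By \eqref{e:stay} the set $\{p_y(s):y\in S\cap A_{\vartheta+\delta s}\}$ lies in $C_1$. Its Lebesgue measure is at least $\kappa_1-2\eta\ge\kappa_1/2$, and $|T(s,\cdot)|\le2$ on it. These times have measure at least $s_0$, and $s_0\kappa_1/2=2^m\kappa$.
\end{proof}

From now on $\eta$ is given by Lemma~\ref{l:prop}, and $\varepsilon\le\eta$.

\subsection{A lower density bound}\label{ss:density}
We first find points at which many boxes are good. Let
\[
K_0:=\{x\in K:|P_\theta x|\le b-200\text{ for all }\theta\in[-4,4]\}.
\]
Comparing with $x_0$ by Gronwall's estimate, we see that $x\in K_0$ whenever $|P_\vartheta x|\le201$ for some $|\vartheta|\le1$.

Let $C_1\supseteq U_0\supseteq U_1\supseteq\cdots$ be open rectangles centered at the origin, with $|U_j|=2^mV_j$. For a measure $\nu$ on $\R^m$ put
\[
\MM\nu(p):=\sup_j\frac{\nu\big((p+200U_j)\cap C_b\big)}{V_j}.
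\]
Because the rectangles are nested, the Vitali argument gives $|\{\MM\nu>\lambda\}|\le C\nu(C_b)/\lambda$, with $C$ independent of the family $(U_j)$. Consider
\[
\mathcal B:=\{(x,\theta)\in K_0\times[-4,4]:\MM e_\theta(P_\theta x)>\eta\}.
\]
Since $(P_\theta)_\sharp\mu\le\LL^m+e_\theta$, Fubini's theorem and (S3) give
\begin{equation}\label{e:bad}
\int_{K_0}|\mathcal B_x|\di\mu(x)\le\int_{-4}^4\big(|\{\MM e_\theta>\eta\}|+e_\theta(C_b)\big)\di\theta\le C\varepsilon/\eta .
\end{equation}

We say that $x\in K_0$ is \emph{heavy at scale $w$} if
\[
\mu\big(\{y:|P_0y-P_0x|\le w/2,\ |t_y-t_x|\le2w\}\big)\ge\kappa_1w^m ,
\]
and we denote by $H_w$ the closed set of such points.

\begin{proposition}\label{p:heavy}
If $\varepsilon$ is small enough, depending only on $n$, then $\mu(H_w)\ge c_1:=800^{-m}\kappa_0$ for every $w=2^{-k}$, $k\in\mathbb N$.
\end{proposition}

\begin{proof}
Write $\beta:=w/64=2^{-J}$. For $j\ge0$ let
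\[
\delta_j:=4^{-j},\qquad w_j:=2^{-j}\beta\,\delta_j^{m-1},\qquad r_j:=w_j\delta_j^{-m}=2^j\beta .
\]
Let $\Lambda_j$ and $V_j$ be the matrix and the determinant of a box with parameters $(\delta_j,w_j)$, and let $U_j:=\Lambda_jC_1$. Then
\[
U_0=C_\beta,\qquad U_{j+1}\subseteq\tfrac12U_j,\qquad V_{j+1}=2^{-m^2}V_j,\qquad r_{J+1}=2 .
\]
We use $\MM$ and $\mathcal B$ for this family of rectangles.

\smallskip\noindent\underline{\emph{Step 1: choice of $\vartheta$.}}
For $|\vartheta|\le1$ let $K^\vartheta$ be the set of $x\in K_0$ such that $|\mathcal B_x\cap[\vartheta-2\delta_j,\vartheta+2\delta_j]|>\eta\delta_j$ for some $j$. If $x\in K_0\setminus K^\vartheta$, all the boxes $(x,\vartheta,\delta_j,w_j)$ are $\eta$-good. By the Hardy--Littlewood inequality in $\theta$, \eqref{e:bad} and (S3), we can fix $\vartheta$ with
\[
\mu(K^\vartheta)+e_\vartheta(C_b)\le C\varepsilon/\eta^2 .
\]
Hence, for $\varepsilon$ small, the set
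\[
Y:=\big\{p\in C_1:\MM\big((P_\vartheta)_\sharp(\mu\restr K^\vartheta)+e_\vartheta\big)(p)<\kappa_0\big\}
\]
has measure at least $1$.

\smallskip\noindent\underline{\emph{Step 2: following the majority.}}
Fix $p\in Y$. We construct Borel sets $S_{J+1},S_J,\dots,S_0$ such that
\begin{itemize}
\item[(a)] $\mu(S_j)\ge\kappa_0V_j$;
\item[(b)] $P_\vartheta y-P_\vartheta y'\in U_j$ and $|t_y-t_{y'}|\le r_j$ for $y,y'\in S_j$;
\item[(c)] $P_\vartheta S_j\subseteq p+200U_j$.
\end{itemize}
The set $S_{J+1}:=P_\vartheta^{-1}(p+\frac12U_{J+1})$ has measure at least $(1-\kappa_0)V_{J+1}$. It satisfies (b) because $|t|\le1$.

Assume that $S_{j+1}$ is given. By (c) it is contained in $K_0$. By (a), (c) and the definition of $Y$, it contains a point $x\notin K^\vartheta$. We work in the $\eta$-good box $(x,\vartheta,\delta_j,w_j)$. By (b), every $y\in S_{j+1}$ has $|p_y(0)|\le\frac12$ and $|\tau_y|\le2$, and $\mu(S_{j+1})\ge\kappa_1V_j$. Parts (2) and (1) of Lemma~\ref{l:prop} give $c\in[-2,2]$ with $|\{|T-c|>\kappa\}\cap Q_1|\le\kappa$. The good times in $(-1,1)$ have measure at least $1$, so one of them, say $s$, satisfies $|\{|T(s,\cdot)-c|>\kappa\}\cap C_1|\le\kappa$. Define
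\[
S_j:=\{y\in A_{\vartheta+\delta_js}:|p_y(s)|<\sigma,\ |\tau_y-c|\le\kappa\}.
\]
Then $\mu(S_j)\ge((2\sigma)^m-\kappa-\eta)V_j\ge\kappa_0V_j$, which is (a). For $y,y'\in S_j$ we have $\Delta(s)\le2\sigma$, so \eqref{e:gron} gives $\Delta(0)\le2e^3\sigma<1$, which is (b). Finally, \eqref{e:gron} with $y'=x$ gives $|p_y(0)|\le3e^3<100$ on $S_j$. Since $P_\vartheta x\in p+200U_{j+1}\subseteq p+100U_j$, we get (c).

\smallskip\noindent\underline{\emph{Step 3: conclusion.}}
For $y,y'\in S_0$, (b) and Gronwall's estimate give $|P_0y-P_0y'|\le e^3\beta\le w/2$ and $|t_y-t_{y'}|\le\beta$. Moreover $\mu(S_0)\ge\kappa_0\beta^m\ge\kappa_1w^m$. Thus $S_0\subseteq H_w$. A maximal $400\beta$-separated subset of $Y$ has at least $(800\beta)^{-m}$ points, and the corresponding sets $S_0$ are disjoint by (c). Hence $\mu(H_w)\ge800^{-m}\kappa_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:graph}]
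Now take $U_j:=2^{-j}C_1$ in the definition of $\mathcal B$. By Proposition~\ref{p:heavy}, the points which belong to $H_{2^{-k}}$ for infinitely many $k$ have measure at least $c_1$. By \eqref{e:bad}, the points of $K_0$ with $|\mathcal B_x|>\eta$ have measure at most $C\varepsilon/\eta^2$. So, for $\varepsilon$ small, the set
\[
F:=\{x\in K_0:|\mathcal B_x|\le\eta,\ x\in H_{2^{-k}}\text{ for infinitely many }k\}
\]
has positive measure. For $x\in F$ and dyadic $w\le1$ the box $(x,0,1,w)$ is $\eta$-good. Let $T_{x,w}$ be its slope. We claim that
\begin{equation}\label{e:near}
|\{|T_{x,w}|>2\}\cap Q_1|\le\kappa\qquad\text{for all }x\in F\text{ and all dyadic }w\le1 .
\end{equation}
By Lemma~\ref{l:prop}(2), the inequality $|\{|T_{x,w}|\le2\}\cap Q_1|\ge2^m\kappa$ holds for arbitrarily small dyadic $w$. Suppose it holds for some $w\le\frac12$. Since $T_{x,2w}(s,p)=\frac12T_{x,w}(s,2p)$ for $(s,p)\in Q_1$, we get $|\{|T_{x,2w}|\le1\}\cap Q_1|\ge\kappa$. Lemma~\ref{l:prop}(1) with $\lambda=1$ gives the estimate \eqref{e:near} at scale $2w$, and this implies the starting inequality at scale $2w$. The claim follows by induction.

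Let $x,y\in F$ with $t_x\ne t_y$, and choose a dyadic $w\le1$ with $5w\le|t_x-t_y|<10w$. Assume that $|P_0x-P_0y|\le w/4$. In the box $(x,0,1,w)$ we then have $5\le|\tau_y|<10$ and, by \eqref{e:stay}, $|p_y(s)|\le\frac12$ for $|s|\le s_0$. On the set $(-s_0,s_0)\times C_{1/2}$, which has measure $2s_0$,
\[
T_{x,w}(s,p+p_y(s))=T_{y,w}(s,p)+\tau_y .
\]
At each point of this set one of the two slopes exceeds $2$ in modulus. The shear $(s,p)\mapsto(s,p+p_y(s))$ preserves measure and maps the set into $Q_1$, so \eqref{e:near} gives $2s_0\le2\kappa$. This is false. Hence $|P_0x-P_0y|>w/4>|t_x-t_y|/40$.
\end{proof}

\subsection{Reduction to a normalized system}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $E:=\{x:\LL^1(A_x)>0\}$. If $\HH^m(E')=0$, then $P_\theta E'$ is negligible, so $\mu(E'\cap A_\theta)=0$ for all $\theta$ by (1). By Fubini's theorem, $\mu\restr E\ll\HH^m$. It remains to prove the following assertion:
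\begin{equation}\label{e:charge}
\text{if }(\mu\otimes\LL^1)(A)>0,\text{ then $\mu$ charges a countably $m$-rectifiable set.}
\end{equation}
Indeed, choose a countably $m$-rectifiable Borel set $R$ which maximizes $\mu(R)$. The hypotheses pass to $\mu\restr(\Omega\setminus R)$, and \eqref{e:charge} applied to this measure gives $\mu(E\setminus R)=0$.

To prove \eqref{e:charge}, we may restrict $\mu$ and $A$ to a set $K\times I'$ on which \eqref{e:bilip} and \eqref{e:mod} hold. Let $\Pi(x,\theta):=(\theta,P_\theta x)\in\mathbb G$ and $\hat\mu:=\mu\otimes(\LL^1\restr I')$. By (2), after passing to a Borel subset of $A$ of positive measure, we may assume that $\Pi$ is injective on $A$. Write its inverse as $z=(\theta,p)\mapsto(y(z),\theta)$. By (1), $\Pi_\sharp(\hat\mu\restr A)=g\,\LL^{m+1}$, where $g$ is nontrivial and vanishes outside $\Pi(A)$.

Disintegrate the restriction of $\hat\mu$ to the complement of $A$ with respect to $\Pi$, and regard the conditional measures $\lambda_z$ as measures on $K$. Let $h$ be the density of the absolutely continuous part of the image measure. For a closed ball $K'\subset\R^n$, the absolutely continuous part of
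\[
\nu_{K'}:=\Pi_\sharp\big(\hat\mu\restr((K'\times I')\setminus A)\big)
\]
has density $h_{K'}(z)=h(z)\lambda_z(K')$. Since $(y(z),\theta)\in A$, we have $h(z)\lambda_z(\{y(z)\})=0$ for almost every $z\in\Pi(A)$. Therefore there is a ball $K'$, with rational center and radius, such that
\begin{equation}\label{e:dominant}
y(z)\in K'\qquad\text{and}\qquad 9(2b)^mh_{K'}(z)<\varepsilon_0\,g(z)
\end{equation}
on a set of positive measure. We replace $K$ by $K\cap K'$ and restrict $\mu$, $A$ and $g$ accordingly. Pick $z_0=(\theta_0,p_0)$ satisfying \eqref{e:dominant}, with $\theta_0$ interior to $I'$, which is a Lebesgue point of both $g$ and $\nu_{K'}$ for the balls of $\mathbb G$. Let $x_0:=y(z_0)$.

Fix $M>0$ with $|(f_x-f_{x_0})^{(m)}(\theta_0)|\le M$ on $K$. For small $\delta>0$ let $\Lambda$ be the diagonal matrix with entries $M\delta^{m-l}$, $0\le l<m$, and define
\[
\tilde f_x(s):=\frac{(f_x-f_{x_0})(\theta_0+\delta s)}{M\delta^m},\qquad t_x:=\frac{(f_x-f_{x_0})^{(m)}(\theta_0)}{M},\qquad\tilde\mu:=\frac{\mu}{g(z_0)\det\Lambda},
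\]
and $\tilde A_s:=A_{\theta_0+\delta s}$. We check that these data form an $\varepsilon_0$-system. Property (S2) is clear. By \eqref{e:bilip} and \eqref{e:mod}, (S1) holds with a constant which tends to zero with $\delta$. For (S3), consider
\[
\mathcal Q_\delta:=\{(\theta,P_\theta x_0+\Lambda p):|\theta-\theta_0|<4\delta,\ p\in C_b\}.
\]
The curve $\theta\mapsto(\theta,P_\theta x_0)$ is horizontal with bounded speed, and adding $\Lambda p$ is right multiplication by the $\delta$-dilate of $(0,Mp)$. Hence $\mathcal Q_\delta\subseteq B(z_0,C'\delta)$ with $C'$ independent of $\delta$, and $|\mathcal Q_\delta|$ is a constant multiple of $\delta^{\mathsf q}$. By the choice of $z_0$, the integral in (S3) equals
\[
\frac{8(2b)^m}{g(z_0)|\mathcal Q_\delta|}\Big(\int_{\mathcal Q_\delta}|g-g(z_0)|+\nu_{K'}(\mathcal Q_\delta)\Big)\ \longrightarrow\ \frac{8(2b)^mh_{K'}(z_0)}{g(z_0)}<\varepsilon_0
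\]
as $\delta\to0$. So for small $\delta$ Proposition~\ref{p:graph} applies. It gives a set $F$ with $\mu(F)>0$ on which
\[
|(f_x-f_y)^{(m)}(\theta_0)|\le40\,\delta^{-m}|P_{\theta_0}x-P_{\theta_0}y| .
\]
By \eqref{e:bilip}, $F$ is a Lipschitz image of $P_{\theta_0}F\subset\R^m$. This proves \eqref{e:charge}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:char}]
Assume (1), and let $\nu(x)$ be a normal to the rectifiable set carrying $\mu$. By \eqref{e:gamma}, the zeros of $\theta\mapsto\nu(x)\cdot\gamma(\theta)$ are isolated. So for almost every $\theta$ we have $\nu\cdot\gamma(\theta)\neq0$ $\mu$-almost everywhere, and the area formula gives (2). Clearly (2) implies (3).

Assume (3), and let $\Theta$ be the given set of atomic parameters. Disintegrate $\mu\otimes(\LL^1\restr\Theta)$ with respect to $\Pi(x,\theta)=(\theta,P_\theta x)$. Let $A$ be the Borel set of pairs $(x,\theta)$, $\theta\in\Theta$, which are atoms of the conditional measure on their own fiber. It satisfies the assumptions of Theorem~\ref{t:main}. For almost every $\theta\in\Theta$ these conditional measures also disintegrate $\mu$ with respect to $P_\theta$, so $\mu(\R^n\setminus A_\theta)=0$. Hence $\LL^1(A_x)>0$ for $\mu$-almost every $x$, and (1) follows.
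\end{proof}

\section{Applications}\label{s:appl}

\subsection{Integralgeometric measures and jump sets}
The passage from an $L^q$ bound to a set of directions of positive measure in the next proof is the argument of \cite{AT,T1}.

\begin{proposition}\label{p:Lq}
Let $(P_\theta)_{\theta\in I}$ be a nondegenerate family, let $A\subseteq\Omega\times I$ be a Borel set satisfying (2) of Theorem~\ref{t:main}, and let $a\colon A\to(0,\infty)$ be Borel. Set
\[
\eta_\theta(B):=\int_{\R^m}\ \sum_{x\in B\cap A_\theta\cap P_\theta^{-1}(p)}a(x,\theta)\di p .
\]
Suppose that for some $q\in(1,\infty]$ and some finite Borel measure $\lambda$ we have $\|\theta\mapsto\eta_\theta(B)\|_{L^q(I)}\le\lambda(B)$ for all Borel sets $B$. Then there is a countably $(n-1)$-rectifiable set $R$ with $\eta_\theta(\Omega\setminus R)=0$ for almost every $\theta$.
\end{proposition}

\begin{proof}
Let $\hat\eta:=\int\eta_\theta\otimes\delta_\theta\di\theta$, and let $q'$ be the conjugate exponent. If $S=\bigcup_lB_l\times I_l$ is a finite union with disjoint $B_l$, then H\"older's inequality, used twice, gives
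\[
\hat\eta(S)\le\sum_l\lambda(B_l)|I_l|^{1/q'}\le\lambda(\Omega)^{1/q}\,(\lambda\otimes\LL^1)(S)^{1/q'} .
\]
By the monotone class theorem this holds for all Borel sets $S$. Thus $\hat\eta=k\,\lambda\otimes\LL^1$ for some Borel $k\ge0$, and $\eta_\theta=k(\cdot,\theta)\lambda$ outside a negligible Borel set of $\theta$. Let $A'$ be $A\cap\{k>0\}$ with these $\theta$ removed. Then $\lambda\restr A'_\theta\ll\eta_\theta$ and $(P_\theta)_\sharp\eta_\theta\ll\LL^m$. Theorem~\ref{t:main} gives a countably $(n-1)$-rectifiable Borel set $R$ with $(\lambda\otimes\LL^1)(A'\setminus(R\times I))=0$. Since $\hat\eta$ is concentrated on $A'$, the proposition follows.
\end{proof}

Following \cite[2.10.5]{Fed}, let $\mathcal I_q$ be the measure obtained by Carath\'eodory's construction on Borel sets from
\[
\zeta_q(B):=\|\theta\mapsto\LL^{n-1}(P_\theta B)\|_{L^q(I)} .
\]

\begin{corollary}
Let $(P_\theta)_{\theta\in I}$ be a nondegenerate family and $q\in(1,\infty]$. If $E\subseteq\Omega$ is Borel and $\mathcal I_q(E)<\infty$, then $\mathcal I_q(E\setminus R)=0$ for some countably $(n-1)$-rectifiable set $R$.
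\end{corollary}

\begin{proof}
Since $\zeta_q$ is countably subadditive, $\zeta_q\le\mathcal I_q$. Let $B\subseteq E$ be Borel, and let $(B_{k,l})_l$ be nested Borel partitions of $B$ with diameters tending to zero as $k\to\infty$. Then $\sum_l1_{P_\theta B_{k,l}}(p)$ increases to $\#(B\cap P_\theta^{-1}(p))$. Hence
\[
\Big\|\int\#(B\cap P_\theta^{-1}(p))\di p\Big\|_{L^q(I)}\le\sup_k\sum_l\zeta_q(B_{k,l})\le\mathcal I_q(B).
\]
In particular the fibers of $E$ are finite for $(\theta,p)$ outside a negligible Borel set. Remove the corresponding pairs from $E\times I$ and apply Proposition~\ref{p:Lq} with $a=1$ and $\lambda=\mathcal I_q\restr E$. We get $\zeta_q(E\setminus R)=0$, and thus $\mathcal I_q(E\setminus R)=0$.
\end{proof}

For the full family of orthogonal projections this is the theorem of \cite{T1}, and there it is false for $q=1$ by an example of Mattila \cite{Mat}.

Next, let $\gamma$ satisfy \eqref{e:gamma}, let $u\colon\Omega\to\R^k$ be Borel, and let $g\colon\Omega\times\R^n\to\R^k$ be continuous. For $y\in\gamma(\theta)^\bot$ set $B^\theta_y:=\{t:y+t\gamma(\theta)\in B\}$ and
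\[
\hat u^\theta_y(t):=u(y+t\gamma(\theta))\cdot g(y+t\gamma(\theta),\gamma(\theta)).
\]
We denote by $J_{\hat u^\theta_y}$ the approximate jump set of this slice and by $[\hat u^\theta_y]$ its jump.

\begin{corollary}
Assume that for some $q\in(1,\infty]$ and some finite Borel measure $\lambda$
\[
\Big\|\int_{\gamma(\theta)^\bot}\sum_{t\in B^\theta_y\cap J_{\hat u^\theta_y}}\big(|[\hat u^\theta_y](t)|\wedge1\big)\di\HH^{n-1}(y)\Big\|_{L^q(I)}\le\lambda(B)
\]
for all Borel sets $B\subseteq\Omega$. Then there is a countably $(n-1)$-rectifiable set $R$ such that $J_{\hat u^\theta_y}\subseteq R^\theta_y$ for almost every $\theta\in I$ and almost every $y\in\gamma(\theta)^\bot$.
\end{corollary}

\begin{proof}
Let $A$ be the set of $(x,\theta)$ such that $x$ is a jump point of the slice through $x$ in the direction $\gamma(\theta)$. The set $A$ and the jump are Borel, since one-sided approximate limits can be computed from averages over intervals of rational length (cf.~\cite[Section 4]{AT}). Each slice has at most countably many jump points. Apply Proposition~\ref{p:Lq}, with $a$ equal to the truncated jump divided by the Jacobian of $P_\theta$ on $\gamma(\theta)^\bot$.
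\end{proof}

\subsection{Manifolds of directions}
Let $\Sigma\subseteq\mathbb S^{n-1}$ be a submanifold of dimension $k\ge1$. We say that $\Sigma$ \emph{detects rectifiability} if the statement of Theorem~\ref{t:main} holds with $I$, $\LL^1$ and $P_\theta$ replaced by $\Sigma$, $\HH^k$ and the orthogonal projections $\pi_\xi$ onto $\xi^\bot$.

\begin{theorem}
A connected real analytic submanifold $\Sigma\subseteq\mathbb S^{n-1}$ of positive dimension detects rectifiability if and only if it is not contained in a linear hyperplane.
\end{theorem}

\begin{proof}
Suppose that $\Sigma$ spans $\R^n$. By analyticity, so does every nonempty open subset of $\Sigma$. As in the proof of Theorem~\ref{t:main}, it suffices to show that $\mu$ charges a rectifiable set when $(\mu\otimes\HH^k)(A)>0$. Choose an analytic chart $\psi$, defined on a ball of $\R^k$, such that $Y:=\{v:\mu(A_{\psi(v)})>0\}$ has positive measure, and let $v_0$ be a density point of $Y$. By polynomial approximation there is an analytic curve $\alpha$ on $[0,1]$, with values in that ball, such that $\alpha(0)=v_0$ and $\psi\circ\alpha$ spans $\R^n$.

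For small $z\in\R^k$ put $\gamma_z(\theta):=\psi(z+\alpha(\theta))$. The determinant \eqref{e:gamma} of $\gamma_z$ is analytic in $(z,\theta)$. It does not vanish identically for $z=0$, being the Wronskian of linearly independent analytic functions. So it is nonzero almost everywhere. Moreover, $z+\alpha(\theta)\in Y$ for a set of $(z,\theta)$ of positive measure. By Fubini's theorem we find $z$ and an interval on which $\gamma_z$ satisfies \eqref{e:gamma} and $\mu(A_{\gamma_z(\theta)})>0$ for a set of $\theta$ of positive measure. Now \eqref{e:charge} applies.

Conversely, suppose that $\Sigma\subseteq e_n^\bot$. After a rotation, $e_1\in\Sigma$. Let $\varphi$ be a continuous function on $[0,1]$ which is approximately differentiable almost nowhere, for instance a typical Brownian path. Let $\mu$ be the image of Lebesgue measure on $[0,1]^{n-1}$ under
\[
(x_2,\dots,x_n)\mapsto(\varphi(x_n),x_2,\dots,x_n).
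\]
If $\xi\in\Sigma$ and $\xi\cdot e_1\ne0$, then on each section $\{x_n=\text{const}\}$ of this graph $\pi_\xi$ acts as a fixed injective linear map followed by a translation, and it preserves $x_n$. Thus $\pi_\xi$ is injective on the graph and $(\pi_\xi)_\sharp\mu$ is absolutely continuous. However, $\mu$ is not rectifiable. Otherwise it would charge a $C^1$ hypersurface, which by Sard's theorem is locally a graph over $e_1^\bot$ at $\mu$-almost every one of its points. Then $\varphi$ would agree with a $C^1$ function on a set of positive measure, a contradiction.
\end{proof}

\appendix
\section{Proof of Lemma~\ref{l:weak}}\label{s:app}

Passing to a subsequence, we have $W_j\rightharpoonup W$ and $LW=0$. Put $u_j:=W_j-W$.

\smallskip\noindent\underline{\emph{Step 1: errors in $L^2$.}}
Fix a real $\chi\in C_c^\infty(O)$ and let $v_j:=\chi u_j$, so that $Lv_j=(L\chi)u_j+\chi Lu_j$. By Lemma~\ref{l:CZ}, $(Lv_j)*Z\Gamma\to0$ in $L^2_{loc}$ for $Z\in\{D,X\}$. By (F1), $Lv_j=\sum_ZZ((Lv_j)*Z\Gamma)$. Multiplying by a cutoff equal to $1$ near $\operatorname{spt}\chi$, we get
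\begin{equation}\label{e:L2}
Lv_j=h_{j,0}+Dh_{j,1}+Xh_{j,2},
\end{equation}
where $h_j=(h_{j,0},h_{j,1},h_{j,2})$ is supported in a fixed compact set and $\|h_j\|_{L^2}\to0$.

\smallskip\noindent\underline{\emph{Step 2: $\int v_j^2\to0$.}}
In the volume preserving coordinates $(s,y)$ given by $p=e^{sN}y$ we have $D=\partial_s$ and $X=v(s)\cdot\nabla_y$, where $v(s):=e^{-sN}(0,\dots,0,1)$. We drop the index $j$ and take the Fourier transform in $y$, denoting by $\hat v$ the transform of $v_j$. Let $I_0$ be a compact interval whose interior contains the $s$-supports of $v_j$ and $h_j$. For almost every frequency $\xi$, with the real polynomial $P(s):=\xi\cdot v(s)$ of degree less than $m$, equation \eqref{e:L2} becomes
\begin{equation}\label{e:fourier}
(\hat v-\hat h_1)'-P(\hat v-\hat h_1)=\hat h_0+P(\hat h_1+i\hat h_2).
\end{equation}
At the frequency $-\xi$ the same equation holds with $-P$ in place of $P$.

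Fix $M\ge1$. If $\int_{I_0}|P|\ge M$, divide $I_0$ into intervals $J$ with $M\le\int_J|P|\le2M$. Otherwise take the single interval $J=I_0$. By the equivalence of norms on polynomials, $|P|\le CM/|J|$ on $J$. Let $\Phi$ be the primitive of $P$ vanishing at the left endpoint of $J$, so that $|\Phi|\le2M$. Duhamel's formula for \eqref{e:fourier} gives
\[
\hat v(\cdot,\pm\xi)=b_\pm e^{\pm\Phi}+r_\pm\ \text{ on }J,\qquad\|r_\pm\|_{L^2(J)}\le C_M\|\hat h(\cdot,\pm\xi)\|_{L^2(J)},
\]
with constants $b_\pm$. When $\int_{I_0}|P|<M$ we have $b_\pm=0$, because $\hat v-\hat h_1$ vanishes near the left endpoint of $I_0$. In the other case, again by the equivalence of norms on polynomials,
\begin{align*}
\int_Je^{2\Phi}\int_Je^{-2\Phi}&=\int_J\!\int_J\cosh\big(2\Phi(s)-2\Phi(s')\big)\di s\di s'\\
&\ge2\int_J\!\int_J|\Phi(s)-\Phi(s')|^2\di s\di s'\ge cM^2|J|^2 .
\end{align*}
In both cases, therefore,
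\[
\Big|\int_Jb_+e^{\Phi}\,b_-e^{-\Phi}\Big|=|J||b_+b_-|\le\frac CM\|b_+e^\Phi\|_{L^2(J)}\|b_-e^{-\Phi}\|_{L^2(J)} .
\]
We estimate the terms containing $r_\pm$ by Young's inequality and sum over $J$. This yields
\[
\Big|\int\hat v(s,\xi)\hat v(s,-\xi)\di s\Big|\le\sum_\pm\Big(\frac CM\|\hat v(\cdot,\pm\xi)\|^2_{L^2}+C_M\|\hat h(\cdot,\pm\xi)\|^2_{L^2}\Big).
\]
Integrating in $\xi$ and using Plancherel's theorem, we obtain $\limsup_j|\int v_j^2|\le C/M$. Since $M$ is arbitrary, $\int\chi^2u_j^2\to0$. By polarization in $\chi$ we get $u_j^2\rightharpoonup0$, and hence $W_j^2\rightharpoonup W^2$.

\smallskip\noindent\underline{\emph{Step 3: $W$ is constant.}}
We can now pass to the limit in both equations and obtain $LW=0$ and $L(W^2)+XW=0$. Mollification in $y$ commutes with $L=\partial_s+iv(s)\cdot\nabla_y$. The mollified functions $W_\epsilon$ solve $LW_\epsilon=0$ and are therefore locally Lipschitz in all variables, so $L(W_\epsilon^2)=0$. In the limit, $L(W^2)=0$. It follows that $XW=0$, and then $DW=0$. Since $D$, $X$ and their commutators span the tangent space and $O$ is connected, $W$ is constant.\qed

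\begin{thebibliography}{99}
\bibitem{All} W.~K. Allard, \emph{An integrality theorem and a regularity theorem for surfaces whose first variation with respect to a parametric elliptic integrand is controlled}, Proc. Sympos. Pure Math. 44 (1986), 1--28.
\bibitem{AT} S. Almi and E. Tasso, \emph{A general criterion for jump set slicing and applications}, arXiv preprint, 2022.
\bibitem{Bes} A.~S. Besicovitch, \emph{On the fundamental geometrical properties of linearly measurable plane sets of points (III)}, Math. Ann. 116 (1939), 349--357.
\bibitem{DS} G. David and S. Semmes, \emph{Singular integrals and rectifiable sets in $\R^n$: Beyond Lipschitz graphs}, Ast\'erisque 193 (1991).
\bibitem{DMMPR} G. De Philippis, A. Marchese, A. Merlo, A. Pinamonti, and F. Rindler, \emph{On the converse of Pansu's theorem}, Arch. Ration. Mech. Anal. 249 (2025).
\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.
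\bibitem{FO} K. F\"assler and T. Orponen, \emph{On restricted families of projections in $\R^3$}, Proc. Lond. Math. Soc. 109 (2014), 353--381.
\bibitem{Fed} H. Federer, \emph{Geometric measure theory}, Springer, 1969.
\bibitem{Fol} G.~B. Folland, \emph{Subelliptic estimates and function spaces on nilpotent Lie groups}, Ark. Mat. 13 (1975), 161--207.
\bibitem{G6} S. Gan, S. Guo, L. Guth, T.~L.~J. Harris, D. Maldague, and H. Wang, \emph{On restricted projections to planes in $\R^3$}, arXiv:2207.13844.
\bibitem{GGW} S. Gan, S. Guo, and H. Wang, \emph{A restricted projection problem for fractal sets in $\R^n$}, arXiv:2211.09508.
\bibitem{HJJL} R. Hovila, E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, and F. Ledrappier, \emph{Besicovitch--Federer projection theorem and geodesic flows on Riemann surfaces}, Geom. Dedicata 161 (2012), 51--61.
\bibitem{JO} S. Jeon and C. Oh, \emph{Positive measure for restricted projections along smooth non-degenerate curves}, arXiv:2608.21822.
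\bibitem{Kec} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.
\bibitem{Mat} P. Mattila, \emph{An example illustrating integralgeometric measures}, Amer. J. Math. 108 (1986), 693--702.
\bibitem{St} E.~M. Stein, \emph{Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}, Princeton University Press, 1993.
\bibitem{Tar} L. Tartar, \emph{Compensated compactness and applications to partial differential equations}, in Nonlinear analysis and mechanics: Heriot-Watt Symposium, Vol. IV, Pitman, 1979, 136--212.
\bibitem{T1} E. Tasso, \emph{Rectifiability of a class of integral geometric measures and applications}, arXiv:2206.14044.
\bibitem{T2} E. Tasso, \emph{Besicovitch--Federer projection theorem for measures}, arXiv:2511.12636.
\end{thebibliography}

\end{document}
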